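\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{hyperref}

\title[Subadditivity by restriction to the diagonal]
{Subadditivity of the numerical Kodaira dimension by restriction to the diagonal}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newcommand{\Supp}{\operatorname{Supp}}
\newcommand{\ddiv}{\operatorname{div}}
\newcommand{\cO}{\mathcal O}
\newcommand{\cF}{\mathcal F}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{conj}[thm]{Conjecture}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{say}[thm]{}
\numberwithin{equation}{section}

\begin{document}

\begin{abstract}
We give a short proof of Fujino's logarithmic Iitaka type inequality
for Nakayama's numerical Kodaira dimension. We deduce the underlying
estimate for spaces of sections from Kawamata--Viehweg vanishing, by
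restricting canonical forms on fiber powers to the diagonal. No
semistable reduction, covering trick, weak positivity theorem or
$\omega$-sheaf is needed. The estimate already yields the inequalities
of Fujino's corrigendum. For the original statement one must also
compare an upper and a lower limit on the base. For this one step we
quote the existence of log minimal models.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

This paper concerns the numerical version of a problem of Iitaka. By a
\emph{log fiber space} $f:(X,D_X)\to(Y,D_Y)$ we mean a surjective
morphism with connected fibers between smooth projective varieties,
together with reduced simple normal crossing divisors $D_X$ and $D_Y$
such that $\Supp f^*D_Y\subset\Supp D_X$.

\begin{conj}[Iitaka]\label{conj}
A log fiber space with sufficiently general fiber $F$ satisfies
$$
\kappa(X,K_X+D_X)\geq\kappa(F,K_F+D_X|_F)+\kappa(Y,K_Y+D_Y).
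$$
\end{conj}

A proof has recently appeared in \cite{oai-iitaka}. Fujino had earlier
reduced the conjecture to abundance by passing to Nakayama's numerical
Kodaira dimension $\kappa_\sigma$. Our aim is a simpler proof of the
statement he formulated for that purpose, \cite[Theorem 1.3]{fujino}.

\begin{thm}[Main theorem]\label{main}
A log fiber space with sufficiently general fiber $F$ satisfies
$$
\kappa_\sigma(X,K_X+D_X)\geq
\kappa_\sigma(F,K_F+D_X|_F)+\kappa_\sigma(Y,K_Y+D_Y).
$$
\end{thm}

From now on we write
$$
L_X=K_X+D_X,\qquad L_F=K_F+D_X|_F,\qquad L_Y=K_Y+D_Y.
$$

The argument in \cite{fujino} has two parts. The first, which is the
body of the proof, bounds the number of sections on $X$ from below by
the product of the numbers on $F$ and on $Y$. It uses weak semistable
reduction \cite{ak}, Kawamata covers, and an equivariant form of
Nakayama's results on $\widehat\omega$-sheaves
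\cite[Chapter V]{nakayama}.

The second part is needed because $\kappa_\sigma$ is defined by an
upper limit, and upper limits do not multiply. Here \cite{fujino}
quotes a growth estimate from \cite{lehmann}. Lesieutre
\cite{lesieutre} later disproved that estimate for $\mathbb R$-divisors,
which also invalidated its proof. Accordingly, the corrigendum
\cite{corrigendum} replaces Theorem \ref{main} by two weaker
inequalities.

We replace the whole first part by an elementary argument. Let
$\kappa_\sigma^-$ be the variant of $\kappa_\sigma$ defined by a lower
limit (see \ref{dims}). From resolution of singularities,
Kawamata--Viehweg vanishing and the Frobenius theorem we obtain:

\begin{thm}\label{mixed}
A log fiber space with sufficiently general fiber $F$ satisfies
\begin{align*}
\kappa_\sigma(X,L_X)&\geq\kappa_\sigma(F,L_F)+\kappa^-_\sigma(Y,L_Y),\\
\kappa_\sigma(X,L_X)&\geq\kappa^-_\sigma(F,L_F)+\kappa_\sigma(Y,L_Y),\\
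\kappa^-_\sigma(X,L_X)&\geq\kappa^-_\sigma(F,L_F)+\kappa^-_\sigma(Y,L_Y).
\end{align*}
\end{thm}

Since $\kappa\leq\kappa_\sigma^-$, this contains
\cite[Theorem 2.1]{corrigendum}, which suffices for the applications
in \cite{fujino}. The estimate quoted in \cite[Lemma 2.8]{fujino}
would give $\kappa_\sigma^-=\kappa_\sigma$ for every divisor, and hence
Theorem \ref{main} at once. We do not use it. Instead we prove this
equality for $L_Y$ by means of a log minimal model of $(Y,D_Y)$.

\begin{rem}[What is quoted]\label{quoted}
The existence of log minimal models (Theorem \ref{mm}) is a deep
result, taken from preprints of 2026. We do not reprove it, and we do
not know how to pass from Theorem \ref{mixed} to Theorem \ref{main} in
general without it. Thus our proof of Theorem \ref{mixed} is
elementary, while our proof of Theorem \ref{main} is elementary only
modulo this input. The input concerns the single pair $(Y,D_Y)$.
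Everything involving $f$ is proved here.

We know two other ways to assemble Theorem \ref{main} from the present
literature, and both need the same input. One adds to it the first part
of Fujino's argument. The other adds to it Conjecture \ref{conj} and
log abundance \cite{oai-iitaka,oai-abundance}. Our proof puts the three
lemmas and the short iteration of Sections \ref{sec2} and \ref{sec3} in
the place of either addition.
\end{rem}

The idea is as follows. Let $K_\cF$ be the canonical divisor of the
foliation of $X$ by the fibers of $f$. A canonical form on a resolution
of the $s$-fold fiber power of $f$ restricts on the diagonal to a
regular section of $K_X+(s-1)K_\cF$, however bad the fibers are (Lemma
\ref{diagonal}). This single observation deals with multiple fibers,
with divisors contracted by $f$, and with the boundary $D_Y$. In
particular, we never replace $f$ by a better model or make a finite
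base change.

\begin{rem}[Earlier work]
Fiber powers, and the device of improving a nearly minimal twist, are
due to Viehweg \cite{viehweg}. The way we combine them with vanishing
follows Popa and Schnell \cite{ps}. See \cite{mixed} for a related
treatment of Nakayama's inequality, and \cite{park} for a logarithmic
fiber product trick. Adding a fixed ample divisor in order to get a
twist independent of the degree is Nakayama's idea, as is the count in
Corollary \ref{product}. Pseudo-effectivity theorems for $K_\cF$ plus a
horizontal boundary are known from Campana--P\u aun \cite{cp} and Druel
\cite{druel}, who derive them from the positivity of direct images or
of relative canonical bundles. For $s=2$, the chart used in Lemma
\ref{diagonal} is the local graph of the foliation, familiar from
\cite{bm,bost}. Lemmas \ref{extension} and \ref{compare} and
Proposition \ref{growth} are standard. What we believe to be new is the
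use of Lemma \ref{diagonal} in place of semistable reduction and weak
positivity.
\end{rem}

The paper is arranged as follows. Section \ref{sec2} contains the
definitions and two preparatory lemmas. Section \ref{sec3} proves
Theorem \ref{mixed}. Section \ref{sec4} compares the two limits and
completes the proof of Theorem \ref{main}.

All varieties are defined over $\mathbb C$. Divisors have integral
coefficients unless they are called $\mathbb Q$-divisors. A fiber is
\emph{sufficiently general} if it lies over a point outside a suitable
countable union of proper closed subsets.

\section{Preliminaries}\label{sec2}

We collect what we need about numerical Kodaira dimensions, extension
of sections, and the foliation defined by a morphism.

\begin{say}[Numerical Kodaira dimensions]\label{dims}
Let $L$ be a divisor on a smooth projective variety $V$. Following
\cite[Chapter V]{nakayama}, let $\kappa_\sigma(V,L)$ be the largest
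integer $k\geq0$ such that
$$
\limsup_{m\to\infty}\frac{h^0(V,mL+A)}{m^k}>0
$$
for some divisor $A$, and let it be $-\infty$ if there is no such $k$.
Replacing $\limsup$ by $\liminf$ defines $\kappa^-_\sigma(V,L)$.

Adding an effective divisor to $A$ does not decrease $h^0$. So in both
definitions we may take for $A$ any large multiple of a given ample
divisor. We have
$$
\kappa(V,L)\leq\kappa_\sigma^-(V,L)\leq\kappa_\sigma(V,L).
$$
For the first inequality, suppose that $\kappa(V,L)\geq 0$. Take $r>0$
such that $h^0(V,mrL)$ grows like $m^{\kappa(V,L)}$, and take $A$ with
$|A+jL|\neq\emptyset$ for $0\leq j<r$.
\end{say}

\begin{say}[Extension from a fiber]
We use Kawamata--Viehweg vanishing in the following form
\cite[Theorem 9.1.18]{lazarsfeld}. Let $M$ be a divisor on a smooth
projective variety $W$, and let $\Delta$ be a $\mathbb Q$-divisor with
simple normal crossing support and coefficients in $[0,1)$. If
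$M-K_W-\Delta$ is nef and big, then $H^i(W,\cO_W(M))=0$ for $i>0$.
\end{say}

The next lemma is a well-known algebraic counterpart of the
Ohsawa--Takegoshi theorem.

\begin{lem}\label{extension}
Let $g:Z\to Y$ be a surjective morphism of smooth projective varieties
which is smooth over a neighborhood of a point $y$, with connected
fiber $Z_y$. Let $n=\dim Y\geq1$ and let $H$ be very ample on $Y$. Let
$Q$ be a divisor on $Z$ and let $0\neq u\in H^0(Z_y,Q|_{Z_y})$. Suppose
that there is an effective $\mathbb Q$-divisor $\Gamma$ on $Z$, with
$Z_y\not\subset\Supp\Gamma$, such that
\begin{itemize}
\item[(i)] $Q-K_Z-\Gamma-ng^*H$ is nef and big, and
\item[(ii)] $\Gamma|_{Z_y}\leq\ddiv(u)+\Delta$ for some klt pair
$(Z_y,\Delta)$.
\end{itemize}
Then $u$ extends to a section of $\cO_Z(Q)$.
\end{lem}

\begin{proof}
Let $\pi:Z'\to Z$ be the blow-up along $Z_y$, and put
$S'=\pi^{-1}(Z_y)\simeq Z_y\times\mathbb P^{n-1}$. Then
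$K_{Z'}+S'=\pi^*K_Z+nS'$. The divisor $\pi^*g^*H-S'$ is free because
$H$ is very ample. Hence (i) shows that
$\pi^*Q-(K_{Z'}+S'+\pi^*\Gamma)$ is nef and big.

Take a log resolution $\nu:W\to Z'$ of $(Z',S'+\pi^*\Gamma)$, put
$\mu=\pi\circ\nu$, and write
$$
K_W+S+B=\nu^*(K_{Z'}+S'+\pi^*\Gamma),
$$
where $S$ is the strict transform of $S'$. It is not a component of
$B$. Vanishing gives $H^1(W,\mu^*Q-\lfloor B\rfloor-S)=0$, so the map
\begin{equation}\label{restriction}
H^0(W,\mu^*Q-\lfloor B\rfloor)\longrightarrow
H^0\bigl(S,(\mu^*Q-\lfloor B\rfloor)|_S\bigr)
\end{equation}
is surjective.

Let $u_S$ be the pull-back of $u$ to $S$. By adjunction, $K_S+B|_S$ is
the pull-back of $K_{S'}+(\pi^*\Gamma)|_{S'}$. Since
$(S',\Delta\times\mathbb P^{n-1})$ is klt, (ii) shows that all
coefficients of $B|_S-\ddiv(u_S)$ are less than one. Thus
$\lfloor B\rfloor|_S\leq\ddiv(u_S)$, that is, $u_S$ belongs to the
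target of \eqref{restriction}. A lift of $u_S$ is a rational section of
$\mu^*Q$ with poles only along the negative part of $B$, which is
$\mu$-exceptional. It therefore comes from a section of $\cO_Z(Q)$, and
that section restricts to $u$.
\end{proof}

\begin{say}[The foliation by the fibers]\label{foliation}
Let $f:(X,D_X)\to(Y,D_Y)$ be a log fiber space. Put $n=\dim Y$ and
$d=\dim X-n$. Write $D_X=D^h+D^v$, where $D^h$ is the sum of the
components dominating $Y$. Fix a dense open set
$Y^\circ\subset Y\setminus(D_Y\cup f(D^v))$ over which $f$ is smooth
and $D^h$ has relative simple normal crossings. Put
$X^\circ=f^{-1}(Y^\circ)$.

The sheaf $\cF=\ker(df:T_X\to f^*T_Y)$ has rank $d$ and is closed under
the Lie bracket. Define $K_\cF$ by $\cO_X(K_\cF)=(\bigwedge^d\cF)^*$. On
$X^\circ$ this line bundle is $\omega_{X/Y}$.

Since $T_X/\cF$ is torsion-free, $\cF$ is a subbundle of $T_X$ on an
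open set $X'\supset X^\circ$ whose complement has codimension at least
two. By the holomorphic Frobenius theorem, every point of $X'$ has an
analytic neighborhood $T\times U$, a product of polydiscs with
coordinates $t=(t_1,\dots,t_n)$ and $z=(z_1,\dots,z_d)$, on which $\cF$
is spanned by the $\partial/\partial z_j$. We call it a \emph{foliated
chart}. In such a chart
$$
f(t,z)=\varphi(t)
$$
for a holomorphic map $\varphi:T\to Y$. This map is a local isomorphism
on the dense open set $T^\circ=\varphi^{-1}(Y^\circ)$. The form
$dz=dz_1\wedge\dots\wedge dz_d$ gives a generator of $\cO_X(K_\cF)$.
The form $dt=dt_1\wedge\dots\wedge dt_n$ generates
$$
\cO_X(K_X-K_\cF)=\det(T_X/\cF)^*\subset\Omega_X^n.
$$
\end{say}

The hypothesis $\Supp f^*D_Y\subset\Supp D_X$ enters only through the
following lemma.

\begin{lem}\label{compare}
There is an effective divisor $E$, disjoint from $X^\circ$, such that
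$$
L_X-f^*L_Y\sim K_\cF+D^h+E.
$$
\end{lem}

\begin{proof}
Let $\eta$ be a local generator of $\Omega^n_Y(\log D_Y)$. In a
foliated chart, $f^*\eta=a\,dt$ with $a$ meromorphic. The form $f^*\eta$
is logarithmic along $\Supp f^*D_Y\subset\Supp D^v$. So $a$ has at most
simple poles along $D^v$ and no other poles. We get a map
$$
f^*\cO_Y(L_Y)\longrightarrow\cO_X(K_X-K_\cF+D^v)
$$
on $X'$, hence on $X$, and it is an isomorphism on $X^\circ$. Let $E$
be its divisor of zeros.
\end{proof}

\section{Subadditivity for the growth of sections}\label{sec3}

This section is devoted to Theorem \ref{mixed}. We keep the notation of
\ref{foliation}. We assume $n\geq1$, since there is nothing to prove
when $Y$ is a point.

For $s\geq1$, let $Z^\circ$ be the $s$-fold fiber product of $X^\circ$
over $Y^\circ$. It is smooth and irreducible. Let $\overline Z$ be its
closure in $X^s$, and let $\rho:Z\to\overline Z$ be a projective
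resolution which is an isomorphism over $Z^\circ$. Denote the
projections by $p_i:Z\to X$ and $g:Z\to Y$. Then
$g^{-1}(Y^\circ)=Z^\circ$, and on this open set
$$
\omega_Z=g^*\omega_Y\otimes\bigotimes_{i=1}^sp_i^*\omega_{X/Y}.
$$
So the diagonal $\delta:X^\circ\to Z^\circ$ satisfies
$\delta^*\omega_Z=\cO_X(K_X+(s-1)K_\cF)|_{X^\circ}$.

\begin{lem}[Restriction to the diagonal]\label{diagonal}
Let $M$ be a divisor on $X$, let $C$ be a divisor on $Y$, and let
$$
\tau\in H^0\Bigl(Z,K_Z+\sum_{i=1}^sp_i^*M+g^*C\Bigr).
$$
Then $\delta^*\tau$ extends to a section of
$\cO_X(K_X+(s-1)K_\cF+sM+f^*C)$ on all of $X$.
\end{lem}

\begin{proof}
As $X\setminus X'$ has codimension at least two, it is enough to show
that $\delta^*\tau$ has no pole in a small foliated chart $T\times U$.
We trivialize $\cO_X(M)$ on the chart and $\cO_Y(C)$ near its image.
Consider the holomorphic map
$$
\psi:T\times U^s\to X^s,\qquad
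(t,z^1,\dots,z^s)\mapsto\bigl((t,z^1),\dots,(t,z^s)\bigr).
$$
Since $f(t,z)$ does not depend on $z$, it sends $T^\circ\times U^s$
into $Z^\circ$, and hence $T\times U^s$ into $\overline Z$. Thus
$\rho^{-1}\circ\psi$ is a meromorphic map from a complex manifold to
the projective variety $Z$. Such a map is holomorphic outside an
analytic set of codimension at least two. The pull-back of $\tau$ is
therefore
$$
a(t,z^1,\dots,z^s)\,dt\wedge dz^1\wedge\dots\wedge dz^s,
$$
where $a$ is holomorphic outside that set. By Hartogs' theorem, $a$ is
holomorphic on all of $T\times U^s$. On $T^\circ\times U$ we have
$$
\delta^*\tau=a(t,z,\dots,z)\,(dt\wedge dz)\otimes(dz)^{\otimes(s-1)},
$$
and the right-hand side is holomorphic on $T\times U$.
\end{proof}

The next theorem plays the role of \cite[Corollary 3.7]{fujino}. Unlike
that result, it does not require $f$ to be toroidal or equidimensional.

\begin{thm}\label{generation}
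Let $A$ be an ample divisor on $X$ and let $H$ be a very ample divisor
on $Y$. For every $m\geq1$, the sheaf
$$
\mathcal E_m=f_*\cO_X\bigl(m(L_X-f^*L_Y)+A\bigr)
\otimes\cO_Y\bigl(L_Y+(n+1)H\bigr)
$$
is generically generated by global sections.
\end{thm}

\begin{cor}\label{product}
Let $C$ be a divisor on $Y$ and put $A_C=A+f^*(C+L_Y+(n+1)H)$. For a
sufficiently general fiber $F$ and every $m\geq1$,
$$
h^0(X,mL_X+A_C)\geq h^0(F,mL_F+A|_F)\cdot h^0(Y,mL_Y+C).
$$
\end{cor}

\begin{proof}
The rank of $\mathcal E_m$ is $r=h^0(F,mL_F+A|_F)$. Theorem
\ref{generation} gives an injection
$\cO_Y^{\oplus r}\hookrightarrow\mathcal E_m$. Tensor it with
$\cO_Y(mL_Y+C)$ and take global sections.
\end{proof}

\begin{proof}[Proof of Theorem \ref{generation}]
Put
$$
N=m(K_\cF+D^h)+A.
$$
Fix a general point $y\in Y^\circ$, so that $f_*\cO_X(N)$ and
$\mathcal E_m$ are locally free and commute with base change near $y$.
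Put $F=f^{-1}(y)$. The fiber of either sheaf at $y$ is $H^0(F,N|_F)$.
Here and below we trivialize $K_X-K_\cF$ and all pull-backs from $Y$
along $F$. Fix $0\neq u\in H^0(F,N|_F)$. We must lift $u$ to a global
section of $\mathcal E_m$.

Call a rational number $c\geq0$ \emph{admissible} if there is an
effective $\mathbb Q$-divisor $G$ on $X$ with
$$
G\sim_{\mathbb Q}N+cf^*H,\qquad F\not\subset\Supp G,\qquad
G|_F=\ddiv(u).
$$
Every large integer $c$ is admissible, because
$f_*\cO_X(N)\otimes\cO_Y(cH)$ is then globally generated.

\medskip
\noindent\textbf{Step 1.}
\emph{Let $c$ be admissible, and let $s\geq1$ and
$b\geq n+\frac{m-1}{m}sc$ be integers. Then $u^s$ extends to a section
of $\cO_X(K_X-K_\cF+sN+bf^*H)$.}

Let $G$ be as above. Choose a rational number $0<\varepsilon<1$ such
that $A'=\frac1mA+\varepsilon D^h$ is ample, and put
$$
\Theta=(1-\varepsilon)D^h+\tfrac{m-1}{m}G.
$$
Since $N-K_\cF=D^h+\frac{m-1}{m}N+\frac1mA$, we have
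$$
N-K_\cF-\Theta\sim_{\mathbb Q}A'-\tfrac{m-1}{m}c\,f^*H.
$$
On the resolved $s$-fold fiber power $Z$, set
$$
Q=K_Z+\sum_ip_i^*(N-K_\cF)+bg^*H,\qquad\Gamma=\sum_ip_i^*\Theta.
$$
Then
$$
Q-K_Z-\Gamma-ng^*H\sim_{\mathbb Q}
\sum_ip_i^*A'+\Bigl(b-n-\tfrac{m-1}{m}sc\Bigr)g^*H.
$$
This is nef and big, because $\sum_ip_i^*A'$ is the pull-back of an
ample $\mathbb Q$-divisor on $\overline Z$.

The fiber $Z_y=F^s$ is not contained in $\Supp\Gamma$. The product
$u^{\boxtimes s}=\prod_ip_i^*u$ is a section of $Q|_{F^s}$, and
$$
\Gamma|_{F^s}\leq\ddiv(u^{\boxtimes s})
+(1-\varepsilon)\sum_ip_i^*(D^h|_F).
$$
The last sum is a reduced simple normal crossing divisor on $F^s$. So
Lemma \ref{extension} extends $u^{\boxtimes s}$ to a section $\tau$ of
$\cO_Z(Q)$. By Lemma \ref{diagonal} with $M=N-K_\cF$ and $C=bH$, the
section $\delta^*\tau$ is the required extension of $u^s$.

\medskip
\noindent\textbf{Step 2.}
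\emph{The infimum $c_0$ of the admissible numbers is zero.}

The divisor $K_X-K_\cF$ is linearly equivalent to $f^*K_Y$ plus a
divisor supported over $Y\setminus Y^\circ$. That closed set lies in a
hypersurface avoiding $y$. Hence there are an integer $e>0$ and an
effective divisor $V$, disjoint from $F$, with
$$
K_X-K_\cF+V\sim ef^*H.
$$
Let $c$ be admissible, let $s\geq1$, and put
$b=n+\lceil\frac{m-1}{m}sc\rceil$. If $\sigma$ is the extension of
$u^s$ given by Step 1, then the divisor $\frac1s(\ddiv(\sigma)+V)$
shows that $(b+e)/s$ is admissible. Letting $s\to\infty$, we get
$c_0\leq\frac{m-1}{m}c$. Therefore $c_0\leq\frac{m-1}{m}c_0$, and so
$c_0=0$.

\medskip
\noindent\textbf{Step 3.}
By Step 2 there is an admissible $c\leq1$. Apply Step 1 with $s=1$ and
$b=n+1$. It extends $u$ to a section of
$$
K_X+D^h+(m-1)(K_\cF+D^h)+A+(n+1)f^*H.
$$
Now add the effective divisor $D^v+(m-1)E$, where $E$ is as in Lemma
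\ref{compare}. It is disjoint from $F$, so $u$ extends to a section of
$$
L_X+(m-1)(L_X-f^*L_Y)+A+(n+1)f^*H.
$$
The direct image of this line bundle is $\mathcal E_m$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{mixed}]
Fix an ample divisor $A_0$ on $X$. Take $F$ so general that Corollary
\ref{product} holds for every positive multiple $A$ of $A_0$. This
condition does not depend on $C$.

Consider one of the three inequalities, and let $k$ and $l$ be the two
terms on its right-hand side. We may assume that $k,l\geq0$. By
\ref{dims}, we can choose a multiple $A$ of $A_0$ such that $A|_F$
computes $k$, and a divisor $C$ on $Y$ which computes $l$. For every
$m\geq 1$,
$$
\frac{h^0(X,mL_X+A_C)}{m^{k+l}}\geq
\frac{h^0(F,mL_F+A|_F)}{m^k}\cdot\frac{h^0(Y,mL_Y+C)}{m^l},
$$
and $A_C$ is independent of $m$. In the first two cases, one factor has
positive upper limit and the other has positive lower limit, so the
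product has positive upper limit. In the third case both factors, and
hence the product, have positive lower limit.
\end{proof}

\section{Log minimal models and the main theorem}\label{sec4}

It remains to compare $\kappa_\sigma$ and $\kappa_\sigma^-$ on the
base. Here is the result announced in Remark \ref{quoted}.

\begin{thm}[Existence of log minimal models]\label{mm}
Let $D_Y$ be a reduced simple normal crossing divisor on a smooth
projective variety $Y$, and suppose that $K_Y+D_Y$ is pseudo-effective.
Then $(Y,D_Y)$ has a log minimal model $(Y',D')$. In particular, $Y'$
is normal and projective, $K_{Y'}+D'$ is $\mathbb Q$-Cartier and nef,
and on a common projective resolution $p:W\to Y$, $q:W\to Y'$ the
$\mathbb Q$-divisor
$$
p^*(K_Y+D_Y)-q^*(K_{Y'}+D')
$$
is effective and $q$-exceptional.
\end{thm}

This is a special case of the main theorem of \cite{oai-mm}; see also
\cite[Corollary 1.2]{hh}. For klt pairs, Hacon and Wang
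\cite[Theorem 1.1]{hw} give a proof that goes through a bound on
Cartier indices rather than through abundance. The passage from smooth
varieties to log canonical pairs is treated in \cite{lt}. We do not
need $K_{Y'}+D'$ to be semi-ample.

\begin{prop}\label{growth}
If $(Y,D_Y)$ has a log minimal model, then
$\kappa_\sigma^-(Y,L_Y)=\kappa_\sigma(Y,L_Y)$.
\end{prop}

\begin{proof}
We may assume that $k=\kappa_\sigma(Y,L_Y)\geq0$. In the notation of
Theorem \ref{mm}, choose $r>0$ such that $r(K_{Y'}+D')$ is Cartier.
Write $rp^*L_Y=P+R$, where $P=rq^*(K_{Y'}+D')$ is nef and $R$ is
effective and $q$-exceptional.

The upper limit defining $k$ is positive along some residue class
modulo $r$. Absorbing that residue into the auxiliary divisor, we find
a divisor $C$ on $Y$ with
$$
\limsup_{m\to\infty}\frac{h^0(Y,mrL_Y+C)}{m^k}>0.
$$
Take an ample Cartier divisor $C'$ on $Y'$ with
$|q^*C'-p^*C|\neq\emptyset$. Then take a divisor $B$ on $W$ such that
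$B-K_W$ is ample and $|B-q^*C'|\neq\emptyset$. Since $R$ is effective
and $q$-exceptional,
\begin{align*}
h^0(Y,mrL_Y+C)&\leq h^0(W,mP+mR+q^*C')\\
&=h^0(W,mP+q^*C')\leq h^0(W,mP+B).
\end{align*}
By Kodaira vanishing, the last term equals $\chi(W,\cO_W(mP+B))$ for
$m\geq0$. It is thus a polynomial in $m$, of degree at least $k$ and
with positive leading coefficient.

Finally, choose $C_1$ on $Y$ so ample that
$|p^*(C_1+jL_Y)-B|\neq\emptyset$ for $0\leq j<r$. For these $j$ and all
$m\geq0$,
$$
h^0(Y,(mr+j)L_Y+C_1)\geq h^0(W,mP+B).
$$
Hence $\kappa_\sigma^-(Y,L_Y)\geq k$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
We may assume that $\kappa_\sigma(Y,L_Y)\geq0$, so that $L_Y$ is
pseudo-effective. Theorem \ref{mm} and Proposition \ref{growth} give
$\kappa_\sigma^-(Y,L_Y)=\kappa_\sigma(Y,L_Y)$. The first inequality of
Theorem \ref{mixed} is now the assertion.
\end{proof}

We end with two remarks on the role of Theorem \ref{mm}.

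\begin{rem}
By Theorem \ref{mixed}, it is enough to know
$\kappa_\sigma^-=\kappa_\sigma$ for either $(F,D_X|_F)$ or $(Y,D_Y)$.
So Theorem \ref{main} needs none of the results of 2026 if one of these
pairs satisfies $\kappa=\kappa_\sigma$, for instance if it is of log
general type. The same holds if one of them has a log minimal model by
older results, for instance if its dimension is at most four
\cite{shokurov}.
\end{rem}

\begin{rem}
Some information on the growth of sections is unavoidable. Let
$(X,D_X)$ be the product of two pairs $(F,D_F)$ and $(Y,D_Y)$ with
pseudo-effective log canonical divisors. By the K\"unneth formula,
Theorem \ref{main} then says exactly that the upper limits defining
$\kappa_\sigma(F,L_F)$ and $\kappa_\sigma(Y,L_Y)$ are positive along a
common sequence of integers $m$. This is the only point for which we
have used Theorem \ref{mm}.
\end{rem}

\end{document}
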